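\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sd}{\mathbb S^{d-1}}
\newcommand{\pO}{{\partial\Omega}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\M}{\mathsf M}

\title[Sharp first-order expansions for Dirichlet eigenvalues]{Sharp first-order expansions for the Dirichlet eigenvalues of an elliptic system with periodic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

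\begin{abstract}
We study the Dirichlet eigenvalues of a symmetric elliptic system $-\nabla\cdot A(x/\e)\nabla$ with smooth periodic coefficients, the mode being fixed. In every smooth bounded domain of $\R^d$, $d\ge2$, we compute each eigenvalue up to $O(\e^{2-\sigma})$, for all $\sigma>0$, by means of an explicit oscillatory integral over the boundary. In uniformly convex domains we obtain a first-order expansion with remainder $O(\e^{3/2})$ if $d=2$ and $O(\e^2)$ if $d\geq3$. The remainder is $O(\e^{1+1/p})$ in domains of finite type $p$, and $O(\e^2)$ in convex polygons with Diophantine slopes. Examples show that these orders are optimal (for even $p$ in the finite type case). The first-order correction is unique as soon as almost every normal is irrational. This improves results of Prange and of Zhuge.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded domain. We are interested in the behaviour, as $\e\to0$, of the eigenvalues of
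\begin{equation}\label{eig}
\left\{\begin{array}{rll}
-\nabla\cdot A\bigl(\frac x\e\bigr)\nabla v^\e=&\lambda^\e v^\e,&x\in\Omega,\\
v^\e=&0,&x\in\pO,
\end{array}\right.
\end{equation}
where $v^\e$ takes values in $\R^N$, $N\geq1$, and $A=(A^{\alpha\beta}(y))_{1\le\alpha,\beta\le d}$ is a family of real $N\times N$ matrices. Repeated Greek indices are summed. We assume throughout:
\begin{description}
\item[(A1) ellipticity] $A^{\alpha\beta}(y)\eta_\beta\cdot\eta_\alpha\ge c|\eta|^2$ for some $c>0$, all $y$ and all $\eta\in(\R^N)^d$;
\item[(A2) periodicity] $A$ is $\Z^d$-periodic;
\item[(A3) regularity] $A$ is $C^\infty$;
\item[(A4) symmetry] $(A^{\alpha\beta})^T=A^{\beta\alpha}$.
\end{description}
We write $\langle\phi\rangle$ for the mean of $\phi$ over $\T^d$, and $\phi^\e=\phi(\cdot/\e)$ when $\phi$ is periodic. The correctors $\chi^\beta$, their fluxes $B^{\alpha\beta}$ and the homogenized tensor $A^0$ are defined by
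\[
B^{\alpha\beta}=A^{\alpha\beta}+A^{\alpha\gamma}\partial_\gamma\chi^\beta,\qquad\partial_\alpha B^{\alpha\beta}=0\ \text{ on }\T^d,\qquad\langle\chi^\beta\rangle=0,\qquad A^0=\langle B\rangle.
\]
Let $\lambda^{\e,0}\le\lambda^{\e,1}\le\dots$ be the eigenvalues of \eqref{eig}, and $\lambda^{0,0}\le\lambda^{0,1}\le\dots$ those of the same problem with $A^0$ in place of $A^\e$. The inverses $T^\e$, $T^0$ of the two Dirichlet operators are compact and self-adjoint on $L^2(\Omega)$, and it is classical that $T^\e\to T^0$ in norm. We fix an eigenvalue
\[
\lambda^0=\lambda^{0,k}=\dots=\lambda^{0,k+m-1}
\]
of multiplicity $m$, with eigenspace $E$. Constants may depend on $A$, $\Omega$, $\lambda^0$ and on the exponents and orders of differentiation involved, but never on $\e$, which is taken small.

\subsection{What is known?}
The difference $\lambda^{\e,k}-\lambda^{0,k}$ is $O(\e)$; see for instance \cite{KLS1}. Santosa and Vogelius \cite{SV} and Moskow and Vogelius \cite{MV} studied the term of order $\e$ for scalar equations in convex polygons with rational slopes. There it depends on the sequence along which $\e\to0$.

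Using the work of G\'erard-Varet and Masmoudi \cite{GM1,GM2}, Prange \cite{Pr} proved that the harmonic mean of $\lambda^{\e,k},\dots,\lambda^{\e,k+m-1}$ has a unique first-order correction in two classes of planar domains. In smooth uniformly convex domains his remainder is $O(\e^{1+\gamma})$ for all $\gamma<\frac1{11}$. In convex polygons with Diophantine slopes it is $O(\e^{1+\gamma})$ for some $\gamma>0$, and $O(\e^{3/2})$ under the additional assumption $E\subset H^3(\Omega)\cap C^2(\overline\Omega)$. The best result we know of for smooth domains builds on \cite{AKMP,SZ1,SZ2}.

\begin{theo}[Zhuge \cite{Z2}]\label{thZ}
Let $\Omega$ be smooth and uniformly convex. There is a constant $\mu$ such that
\[
\frac1m\sum_{j=0}^{m-1}\lambda^{\e,k+j}=\lambda^0+\e\mu+O(\e^{1+\gamma})
\]
for all $\gamma<\frac14$ if $d=2$, and for all $\gamma<\frac12$ if $d\ge3$.
\end{theo}

It is suggested in \cite{Z2} that the exponent $\frac32$ is optimal, and it is noted that \cite{Z1} gives a smaller exponent in domains of finite type. We shall see that the optimal exponent is $\frac32$ for $d=2$ and $2$ for $d\ge3$.

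\subsection{Difficulties and strategy}
The results above come from inserting into Osborn's estimate \cite{Os} a rate of convergence in $L^2(\Omega)$ for the boundary layer corrector. In uniformly convex domains these rates are essentially optimal \cite{ASS,AKMP}, so this route cannot go further. We use instead that an eigenvalue is a critical value of the energy: an approximate eigenfunction with an error $\rho$ in $H^1$ determines it up to $\rho^2$. We therefore need a boundary layer that is accurate to order $\e$ in $H^1(\Omega)$. There are two obstacles.

\subsubsection{Dependence on the normal}
Near each boundary point we use the half-space profile associated with the normal at that point. Small divisors make this profile an irregular function of the normal. Shen and Zhuge \cite{SZ2} showed that its boundary flux is almost Lipschitz in the normal. We need such an estimate at all depths (Lemma \ref{stab}).

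\subsubsection{Degenerate curvature}
Near points with a rational normal the profile decays slowly and must be truncated. In a uniformly convex domain the right depth is $\sqrt\e$. In a general domain we truncate at a variable depth adapted to the derivatives of the normal. The cost of the truncation is then controlled by the smoothness of the boundary alone (Lemma \ref{geom}).

\subsection{Outline of the results}
For $n\in\Sd$ let $D_n=\nabla_\theta+n\,\partial_t$ on $\T^d\times\R_+$. Following \cite{GM1,GM2}, let $V_n^\beta(\theta,t)$ be the solution with $D_nV_n^\beta\in L^2$ of
\begin{equation}\label{half}
-D_n\cdot A(\theta)D_nV_n^\beta=0\quad\text{for }t>0,\qquad V_n^\beta(\theta,0)=-\chi^\beta(\theta).
\end{equation}
For each $s$, the function $y\mapsto V_n^\beta(y,y\cdot n-s)$ is the boundary layer in the half-space $\{y\cdot n>s\}$. Put $\cP_n^\beta=D_nV_n^\beta$, $\chi_n=n_\beta\chi^\beta$, $B_{nn}=n_\alpha n_\beta B^{\alpha\beta}$, $A^0_{nn}=\langle B_{nn}\rangle$, and
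\begin{equation}\label{tail}
c_n^\beta=-(A_{nn}^0)^{-1}\bigl\langle B_{nn}^T\chi^\beta+\chi_n^T\,n\cdot A\cP_n^\beta(\cdot,0)\bigr\rangle .
\end{equation}
This is the known formula for the boundary layer tail \cite{MV,Pr2,AKMP}; see \cite{Mo} for a recent account. We use it as a definition for every $n$.

For $\eta\in(\R^N)^d$ we write $\chi\eta=\chi^\beta\eta_\beta$, and likewise $B\eta$, $V_n\eta$, $\cP_n\eta$, $c_n\eta$. Define the quadratic form
\begin{equation}\label{defF}
F(n,\theta)[\eta]=\chi(\theta)\eta\cdot\bigl(n\cdot B(\theta)\eta\bigr)+\bigl(\chi(\theta)+c_n\bigr)\eta\cdot\bigl(n\cdot A(\theta)\cP_n(\theta,0)\eta\bigr),
\end{equation}
and, for $v\in E$,
\[
\mathcal B(v)=\int_\Omega\partial_\alpha v\cdot\mathsf C^{\alpha\beta\gamma}\partial_\beta\partial_\gamma v,\qquad
\mathsf C^{\alpha\beta\gamma}=\bigl\langle(B^{\beta\alpha})^T\chi^\gamma-(\chi^\alpha)^TB^{\beta\gamma}\bigr\rangle .
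\]
With $n(x)$ the \emph{inward} unit normal, we introduce two quadratic forms on $E$:
\begin{align*}
\M^\e(v)&=\mathcal B(v)+\int_\pO F\Bigl(n(x),\frac x\e\Bigr)[\nabla v(x)]\,dS,\\
\M(v)&=\mathcal B(v)+\int_\pO\bigl\langle F(n(x),\cdot)\bigr\rangle[\nabla v(x)]\,dS .
\end{align*}
Let $\mu_0^\e\le\dots\le\mu_{m-1}^\e$ and $\mu_0\le\dots\le\mu_{m-1}$ be their eigenvalues with respect to the $L^2$ scalar product. In the next three theorems, $j$ is any index in $\{0,\dots,m-1\}$.

The first theorem needs no geometric assumption.

\begin{theo}\label{thA}
Let $\Omega$ be any bounded $C^\infty$ domain. Then, for every $\sigma>0$,
\[
\lambda^{\e,k+j}=\lambda^0+\e\mu_j^\e+O(\e^{2-\sigma}).
\]
\end{theo}

The geometry enters only when $\mu_j^\e$ is replaced by $\mu_j$. A direction is called rational if it belongs to $\R\Z^d$.

\begin{theo}\label{thB}
Let $\Omega$ be a bounded $C^\infty$ domain.
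\begin{enumerate}
\item If $\Omega$ is uniformly convex, then
\[
\lambda^{\e,k+j}=\lambda^0+\e\mu_j+\begin{cases}O(\e^{3/2})&\text{if }d=2,\\O(\e^2)&\text{if }d\ge3.\end{cases}
\]
\item Let $0<\gamma<1$, and assume that for every $\psi\in C^\infty(\pO)$
\begin{equation}\label{fourier}
\int_\pO\psi(x)e^{iz\cdot x}\,dS=O(|z|^{-\gamma})\qquad\text{as }|z|\to\infty.
\end{equation}
Then $\lambda^{\e,k+j}=\lambda^0+\e\mu_j+O(\e^{1+\gamma})$.
\item If $n(x)$ is irrational for almost every $x\in\pO$, then $\lambda^{\e,k+j}=\lambda^0+\e\mu_j+o(\e)$.
\end{enumerate}
\end{theo}

By \cite[Chapter VIII, \S3]{St}, estimate \eqref{fourier} holds with $\gamma=\frac{d-1}2$ in uniformly convex domains. It holds with $\gamma=\frac1p$ in domains of finite type $p\ge2$, that is, when every linear function $x\mapsto e\cdot x$, $e\in\Sd$, has at each point of $\pO$ a nonzero derivative along $\pO$ of order between $1$ and $p$. Every bounded domain with real-analytic boundary, convex or not, is of finite type.

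For polygons we need no extra regularity of the eigenfunctions. Let $\Pi_n$ be the orthogonal projection on $n^\perp$. For an integer $l\ge3$ set
\begin{equation}\label{kappa}
\kappa(n)=\inf_{\xi\in\Z^d\setminus\{0\}}|\xi|^l\,|\Pi_n\xi|\in[0,1].
\end{equation}
We call $n$ Diophantine if $\kappa(n)>0$ for some $l$.

\begin{theo}\label{thC}
Let $\Omega\subset\R^2$ be any convex polygon. Then
\[
\lambda^{\e,k+j}=\lambda^0+\e\mu_j^\e+O(\e^2|\log\e|).
\]
If the normals to all sides are irrational, then $\lambda^{\e,k+j}=\lambda^0+\e\mu_j+o(\e)$. If they are all Diophantine, then
\[
\lambda^{\e,k+j}=\lambda^0+\e\mu_j+O(\e^2).
\]
\end{theo}

The last theorem shows that the rates are attained, already for the first eigenvalue of a scalar equation.

\begin{theo}\label{thD}
Let $N=1$ and $k=0$.
\begin{enumerate}
\item Let $p\ge2$ be even, $\Omega=\{x_1^2+x_2^p<1\}\subset\R^2$, and $A=\operatorname{diag}\bigl((1+\frac12\cos2\pi y_1)^{-1},1\bigr)$. Then, with a constant $C_p>0$,
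\[
\lambda^{\e,0}=\lambda^0+\e\mu_0+C_p\,\e^{1+\frac1p}\sin\Bigl(\frac\pi{2p}-\frac{2\pi}\e\Bigr)+o\bigl(\e^{1+\frac1p}\bigr).
\]
This domain is of type $p$. For $p=2$ it is the unit disc.
\item For every smooth domain and every convex polygon, there is an $A$ such that $\mu_0=0$ and $\liminf_{\e\to0}\e^{-2}(\lambda^{\e,0}-\lambda^0)<0$.
\end{enumerate}
\end{theo}

The assumption in Theorem \ref{thB}(3) cannot be dropped (Remark \ref{flat}). We do not know whether the factor $\e^{-\sigma}$ in Theorem \ref{thA} and the logarithm in Theorem \ref{thC} can be removed.

\subsection{Organization of the paper}
Section \ref{secerr} reduces the problem to the construction of a boundary layer with prescribed accuracy. Section \ref{secbl} studies the half-space problem and carries out the construction, first in smooth domains and then in polygons. Section \ref{secasy} returns to the eigenvalues and proves the four theorems.

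\section{A quadratic error estimate}\label{secerr}

In this section $\Omega$ is smooth or a convex polygon, and $\delta(x)=\operatorname{dist}(x,\pO)$. We fix $v\in E$ with $\|v\|_{L^2}=1$; all bounds are uniform in such $v$.

If $\Omega$ is smooth, then $v\in C^\infty(\overline\Omega)$. If $\Omega$ is a convex polygon, then $v\in H^{2+\omega}(\Omega)\subset C^{1,\omega}(\overline\Omega)$ for some $\omega\in(0,\frac12]$. This follows from \cite{Da,KMR}; see \cite[Theorem 1.4]{Pr}. The Dirichlet condition on two adjacent sides forces $\nabla v=0$ at each vertex. Let $\varrho$ be the distance to the set of vertices. Local elliptic estimates on discs of radius comparable to $\varrho$ then give
\begin{equation}\label{corner}
|\nabla^iv|\le C\varrho^{1+\omega-i},\qquad0\le i\le3.
\end{equation}
In both cases $v\in H^2(\Omega)$ and $\nabla v\otimes\nabla^2v\in W^{1,1}(\Omega)$. In a polygon, the Green formulas below are justified by removing small discs around the vertices.

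\begin{defi}\label{defbl}
Let $\e^2\le\cR\le1$. A \emph{boundary layer of accuracy $\cR$} for $v$ consists of two $\R^N$-valued functions $\Theta_1,\Theta_2$ and a bounded $(\R^N)^d$-valued field $P$, locally Lipschitz on $\overline\Omega$ away from the vertices, with the following properties. First, $|\Theta_1|+|\Theta_2|\le C\e$, and $\Theta:=\Theta_1+\Theta_2$ equals $-\e\chi^\e\nabla v$ on $\pO$. Second, with
\[
Z=|\nabla\Theta_1-P|+|\nabla\Theta_2|,\qquad Z'=|\nabla\cdot A^\e P|,
\]
we have
\begin{gather}
\int_\Omega\Bigl(Z^2+\delta^2Z'^2+|P|Z+|\Theta_1|Z'+\e|P||\nabla^2v|\Bigr)\le C\cR,\label{H1}\\
\int_\pO\Theta_1\cdot(n\cdot A^\e P)\,dS=-\e\int_\pO(\chi^\e+c_n)\nabla v\cdot\Bigl(n\cdot A^\e\cP_n\Bigl(\frac x\e,0\Bigr)\nabla v\Bigr)dS+O(\cR).\label{H2}
\end{gather}
\end{defi}

\begin{prop}\label{energy}
If $v$ has a boundary layer of accuracy $\cR$, then
\[
\|(T^\e-T^0)v\|_{L^2}^2\le C\cR,\qquad(\lambda^0)^2\bigl((T^\e-T^0)v,v\bigr)_{L^2}=-\e\M^\e(v)+O(\cR).
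\]
\end{prop}

\begin{proof}
Let $a(\phi,\psi)=\int_\Omega A^\e\nabla\phi\cdot\nabla\psi$, $f=\lambda^0v$ and $u^\e=T^\e f$. Note that $T^0f=v$. Set
\[
U=v+\e\chi^\e\nabla v,\qquad\Phi=U+\Theta\in H^1_0(\Omega).
\]
Since $B-A^0$ is divergence free with mean zero, there is a smooth periodic $\Sigma$ with mean zero such that $B^{\nu\gamma}-A^{0,\nu\gamma}=\partial_\beta\Sigma^{\beta\nu\gamma}$ and $\Sigma^{\beta\nu\gamma}=-\Sigma^{\nu\beta\gamma}$. Put $K^{\nu\beta\gamma}=A^{\nu\beta}\chi^\gamma-\Sigma^{\beta\nu\gamma}$. Then $A^\e\nabla U=q+\e K^\e\nabla^2v$, where
\[
q^\nu=(B^{\nu\gamma})^\e\partial_\gamma v+\e(\Sigma^{\beta\nu\gamma})^\e\partial_\beta\partial_\gamma v
=A^{0,\nu\gamma}\partial_\gamma v+\e\,\partial_\beta\bigl((\Sigma^{\beta\nu\gamma})^\e\partial_\gamma v\bigr).
\]
By skew-symmetry, $-\nabla\cdot q=f$. Hence, for $\phi\in H^1_0(\Omega)$ and for $\phi=\Theta$,
\begin{equation}\label{green}
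a(U,\phi)=(f,\phi)-\int_\pO(n\cdot q)\cdot\phi\,dS+\e\int_\Omega K^\e\nabla^2v\cdot\nabla\phi .
\end{equation}

\emph{The error in $H^1$.} For $\phi\in H_0^1(\Omega)$,
\[
a(\Phi-u^\e,\phi)=\int_\Omega\bigl(\e K^\e\nabla^2v+A^\e(\nabla\Theta-P)\bigr)\cdot\nabla\phi-\int_\Omega(\nabla\cdot A^\e P)\cdot\phi .
\]
By \eqref{H1} and Hardy's inequality $\|\phi/\delta\|_{L^2}\le C\|\nabla\phi\|_{L^2}$, we get $\|u^\e-\Phi\|_{H^1}^2\le C\cR$. As $|\Phi-v|\le C\e$, the first assertion follows.

\emph{The energy.} We have $(f,u^\e)=2(f,\Phi)-a(\Phi,\Phi)+a(u^\e-\Phi,u^\e-\Phi)$ and $a(\Phi,\Phi)=a(U,\Phi)+a(U,\Theta)+a(\Theta,\Theta)$. With \eqref{green} this gives
\begin{equation}\label{split}
(f,u^\e)=(f,U)-\e\int_\Omega K^\e\nabla^2v\cdot\nabla(U+2\Theta)+\int_\pO(n\cdot q)\cdot\Theta\,dS-a(\Theta,\Theta)+O(\cR).
\end{equation}
If $\phi$ is smooth and periodic with mean zero, one integration by parts gives $|\int_\Omega\phi^\e\psi|\le C\e\|\psi\|_{W^{1,1}}$. Therefore $(f,U)=(f,v)+O(\e^2)$, and
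\[
\e\int_\Omega K^\e\nabla^2v\cdot\nabla U=\e\int_\Omega\partial_\alpha v\cdot\bigl\langle K^{\alpha\beta\gamma}+(\partial_\nu\chi^\alpha)^TK^{\nu\beta\gamma}\bigr\rangle\partial_\beta\partial_\gamma v+O(\e^2).
\]
In this mean, the part $A\chi$ of $K$ contributes $\langle(B^{\beta\alpha})^T\chi^\gamma\rangle$, by (A4). The part $-\Sigma$ contributes $\langle(\chi^\alpha)^T\partial_\nu\Sigma^{\beta\nu\gamma}\rangle=-\langle(\chi^\alpha)^TB^{\beta\gamma}\rangle$. So the right-hand side is $\e\mathcal B(v)+O(\e^2)$.

Next, $|\nabla\Theta|\le|P|+Z$, so $\e\int_\Omega|\nabla^2v||\nabla\Theta|\le C\cR$ by \eqref{H1}. The boundary term in \eqref{split} equals
\[
-\e\int_\pO\chi^\e\nabla v\cdot(n\cdot B^\e\nabla v)\,dS+O(\e^2).
\]
Finally, using \eqref{H1} twice,
\[
a(\Theta,\Theta)=\int_\Omega A^\e P\cdot\nabla\Theta_1+O(\cR)=-\int_\pO\Theta_1\cdot(n\cdot A^\e P)\,dS+O(\cR).
\]
Inserting these relations and \eqref{H2} in \eqref{split}, we find $(f,u^\e-v)=-\e\M^\e(v)+O(\cR)$.
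\end{proof}

\section{Boundary layers}\label{secbl}

\subsection{Half-spaces}
Constants in this subsection do not depend on the directions $n,n'$. We rely on two known results.

The first is the Lipschitz estimate of Avellaneda and Lin \cite{AL}; see also \cite[Chapters 4 and 5]{Sh}. Let $\mathbb H$ be a half-space, $y_0\in\overline{\mathbb H}$ and $R>0$. If $\nabla\cdot A\nabla u=0$ in $B(y_0,R)\cap\mathbb H$ and $u=0$ on $B(y_0,R)\cap\partial\mathbb H$, then
\begin{equation}\label{AL}
|\nabla u(y_0)|^2\le C\fint_{B(y_0,R)\cap\mathbb H}|\nabla u|^2,
\end{equation}
with $C$ independent of $\mathbb H$, $y_0$ and $R$.

The second is due to G\'erard-Varet and Masmoudi \cite{GM2} and Shen and Zhuge; see \cite[Lemmas 2.3, 2.7, 2.8]{SZ2}, where the variable $\theta$ is sheared by $tn$. For every $n\in\Sd$, problem \eqref{half} has a smooth solution. For every derivative $\partial^a$ in $(\theta,t)$ and every $\sigma>0$,
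\begin{equation}\label{known}
|V_n|+(1+t)|\cP_n|\le C,\qquad\|\partial^a\cP_n\|_{L^2(\T^d\times\R_+)}\le C,\qquad|\partial^a\cP_n|\le C(1+t)^{\sigma-1}.
\end{equation}

We add three elementary facts. First, $n\cdot D_n$ is the derivative along the lines $t\mapsto(\theta+tn,t)$. So Hardy's inequality $\|Y/t\|_{L^2}\le2\|D_nY\|_{L^2}$ holds when $Y(\cdot,0)=0$. By the Lax--Milgram lemma, if $S=|G|+t|H|$ belongs to $L^2$, then the problem
\begin{equation}\label{inh}
-D_n\cdot AD_nY=D_n\cdot G+H,\qquad Y(\cdot,0)=0,\qquad D_nY\in L^2,
\end{equation}
has a unique solution, and $\|D_nY\|_{L^2}\le C\|S\|_{L^2}$. Second, the mean flux $\langle n\cdot A\cP_n(\cdot,t)\rangle$ does not depend on $t$ and tends to $0$, so it vanishes. Third, summing over $\xi$ in \eqref{kappa} gives
\begin{equation}\label{meas}
|\{n\in\Sd:\kappa(n)<s\}|\le Cs^{d-1}.
\end{equation}

The next lemma is essentially contained in \cite{GM2,SZ2}. We recall the argument because we need an arbitrary exponent $l$.

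\begin{lem}\label{decay}
Let $\kappa=\kappa(n)>0$. For every derivative $\partial^a$ in $(\theta,t)$ and all $\sigma,i>0$,
\[
|\partial^a(V_n-c_n)|+(1+t)|\partial^a\cP_n|\le C\kappa^{-\sigma}(1+\kappa t)^{-i}.
\]
\end{lem}

\begin{proof}
Let $V$ be a column of $V_n^\beta$, $\cP=D_nV$, and $\mathcal E(t)=\int_t^\infty\langle A\cP\cdot\cP\rangle$. As the mean flux vanishes, $\mathcal E(t)=-\langle(V-\langle V\rangle)\cdot(n\cdot A\cP)\rangle(t)$. The tangential part of $\cP$ is $\Pi_n\nabla_\theta V$. By \eqref{kappa}, \eqref{known} and interpolation, for every $s\in(0,1)$,
\[
\|V-\langle V\rangle\|_{L^2(\T^d)}\le\kappa^{-1}\|\Pi_n\nabla_\theta V\|_{H^l(\T^d)}\le C\kappa^{-1}\|\cP\|_{L^2(\T^d)}^{1-s}.
\]
Thus $\mathcal E\le C\kappa^{-1}|\mathcal E'|^{1-s/2}$. Integrating, and using $\mathcal E\leq C$, we get $\mathcal E(t)\le C\kappa^{-1}(1+\kappa t)^{-i}$ for every $i$. Interpolation on $\T^d\times[t,t+1]$ with the last bound in \eqref{known} gives
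\[
|\partial^a\cP|\le C\,\mathcal E(t)^{s/2}(1+t)^{2s-1}.
\]
Since $1+t\le\kappa^{-1}(1+\kappa t)$, taking $s$ small and $i$ large proves the bound on $\cP_n$.

Now integrate along the lines $t\mapsto(\theta+tn,t)$. The function $V(\theta+tn,t)$ has a limit $V^\infty(\theta)$, and $\Pi_n\nabla V^\infty=0$. So $V^\infty$ is a constant. The bound on $\partial^a(V-V^\infty)$ follows with an extra factor $\log(2/\kappa)$, which is absorbed by changing $\sigma$.

To identify $V^\infty$, let $z\in\R^N$ and $\Psi=tz+\chi_nz$, so that $D_n\cdot AD_n\Psi=0$. Computing $\iint AD_n\Psi\cdot D_nV$ by Green's formula in two ways, we get at $t=0$
\[
\langle B_{nn}z\cdot(V-V^\infty)\rangle=\langle\chi_nz\cdot(n\cdot A\cP)\rangle.
\]
This is \eqref{tail}.
\end{proof}

We turn to the dependence on $n$. For a function $S$ on $\T^d\times\R_+$ put
\[
[S]=\sup_{t_0\ge0}\|S\|_{L^2(\T^d\times(t_0,t_0+1))}.
\]
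The following estimate plays the role of the weighted inequality of \cite{SZ1,SZ2}.

\begin{lem}\label{uloc}
For every integer $J\ge1$, the solution of \eqref{inh} satisfies
\[
[D_nY]\le CJ\,[S]+C2^{-J/2}\|S\|_{L^2}.
\]
\end{lem}

\begin{proof}
Fix $t_0$. Split $\R_+$ into the sets $I_0=\{|t-t_0|<4\}$, $I_i=\{2^{i+1}\le|t-t_0|<2^{i+2}\}$ for $1\le i<J$, and $I_J=\{|t-t_0|\ge2^{J+1}\}$. Let $Y_i$ solve \eqref{inh} with data $(G,H)\mathbf 1_{I_i}$. Then $Y=\sum Y_i$, and
\[
\|D_nY_i\|_{L^2}\le C2^{i/2}[S]\quad(i<J),\qquad\|D_nY_J\|_{L^2}\le C\|S\|_{L^2}.
\]
Let $i\ge1$. For almost every $\theta$, the function $u(y)=Y_i(\theta+y,y\cdot n)$ solves $\nabla\cdot A(\theta+y)\nabla u=0$ where $y\cdot n>0$ and $|y\cdot n-t_0|<2^{i+1}$, and it vanishes where $y\cdot n=0$. Apply \eqref{AL} with $y_0=tn$, $t\in(t_0,t_0+1)$, and $R=2^i$, and integrate in $\theta$. This gives
\[
\|D_nY_i(\cdot,t)\|_{L^2(\T^d)}^2\le C2^{-i}\|D_nY_i\|_{L^2}^2.
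\]
It remains to sum over $i$.
\end{proof}

\begin{lem}\label{stab}
Let $n,n'\in\Sd$ with $\kappa=\kappa(n')>0$, and set
\[
g_{n,n'}(t)=\sup_\theta\bigl(|\cP_n-\cP_{n'}|+t^{-1}|V_n-V_{n'}|\bigr)(\theta,t).
\]
For every $\sigma>0$ and every derivative $\partial_\theta^a$,
\[
\|\partial_\theta^a(\cP_n-\cP_{n'})\|_{L^\infty}+\|g_{n,n'}\|_{L^\infty(\R_+)}+\kappa^{1/2}\|g_{n,n'}\|_{L^2(\R_+)}\le C|n-n'|\kappa^{-\sigma}.
\]
\end{lem}

\begin{proof}
Let $Y=V_n-V_{n'}$. Since $D_n=D_{n'}+(n-n')\partial_t$, we have
\begin{equation}\label{DY}
D_nY=\cP_n-\cP_{n'}-(n-n')\,\partial_tV_{n'}.
\end{equation}
Moreover $Y$ solves \eqref{inh} with $G=A\bigl((n-n')\partial_tV_{n'}\bigr)$ and $H=(n-n')\cdot A\partial_t\cP_{n'}$. Put $b=|n-n'|\kappa^{-\sigma/2}$. By Lemma \ref{decay}, for all derivatives in $(\theta,t)$,
\[
|\partial^aG|+(1+t)|\partial^aH|\le Cb\,(1+\kappa t)^{-1}.
\]
By \eqref{known} and \eqref{DY}, $D_n\partial_\theta^aY\in L^2$. So $\partial_\theta^aY$ solves \eqref{inh} with data $\partial_\theta^aG+\partial_\theta^a(AD_nY)-A\,\partial_\theta^aD_nY$ and $\partial_\theta^aH$. These involve only derivatives of $D_nY$ of order less than $|a|$. We argue by induction on $|a|$, using the energy estimate and Lemma \ref{uloc} with $2^J$ comparable to $2/\kappa$. We obtain
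\begin{equation}\label{ind}
\|\partial_\theta^aD_nY\|_{L^2}\le Cb\,\kappa^{-1/2},\qquad[\partial_\theta^aD_nY]\le Cb\,\log^{|a|+1}(2/\kappa).
\end{equation}

Write $D_n=\Pi_n\nabla_\theta+n\,\partial_*$, where $\partial_*=n\cdot D_n=\partial_t+n\cdot\nabla_\theta$. Then $\partial_*\Pi_n\nabla_\theta Y=\Pi_n\nabla_\theta(n\cdot D_nY)$. As the matrix $n_\alpha n_\beta A^{\alpha\beta}$ is positive definite, the equation expresses $\partial_*^2Y$ in terms of $D_nY$, $\nabla_\theta D_nY$, $D_n\cdot G$ and $H$. Hence $[\partial_\theta^a\partial_tD_nY]\le C|n-n'|\kappa^{-\sigma}$, and Sobolev's embedding gives
\[
|\partial_\theta^aD_nY|\le C|n-n'|\kappa^{-\sigma}.
\]
By \eqref{ind}, the function $g(t)=\sup_\theta|D_nY(\theta,t)|$ also satisfies $\|g\|_{L^2}\le Cb\,\kappa^{-1/2}$. The bounds on $\cP_n-\cP_{n'}$ now follow from \eqref{DY} and Lemma \ref{decay}. Those on $Y/t$ follow from $|Y(\theta,t)|\le\int_0^tg$ and Hardy's inequality.
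\end{proof}

Write $F(n,\theta)=\sum_{\xi\in\Z^d}F_\xi(n)e^{2\pi i\xi\cdot\theta}$. The next statement is close to the main result of \cite{SZ2}.

\begin{cor}\label{regF}
For all $\sigma\in(0,1)$, $q<\infty$ and $i>0$,
\begin{gather}
|c_n-c_{n'}|+(1+|\xi|)^i\,|F_\xi(n)-F_\xi(n')|\le C|n-n'|\,\kappa(n')^{-\sigma},\label{lipF}\\
\|F_\xi\|_{C^{0,1-\sigma}(\Sd)}+\|F_\xi\|_{W^{1,q}(\Sd)}\le C(1+|\xi|)^{-i}.\label{sobF}
\end{gather}
\end{cor}

\begin{proof}
Estimate \eqref{lipF} follows from \eqref{tail}, \eqref{defF}, \eqref{known} and Lemma \ref{stab} at $t=0$. Given $n_1\neq n_2$, by \eqref{meas} there is $n'$ with $|n'-n_1|\le|n_1-n_2|$ and $\kappa(n')\ge c|n_1-n_2|$. This gives the H\"older bound. By \eqref{lipF}, the gradient of a mollification of $F_\xi$ is bounded by $C(1+|\xi|)^{-i}$ times a local average of $\kappa^{-\sigma}$. These averages are bounded in $L^q$ if $\sigma q<d-1$, which gives the Sobolev bound.
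\end{proof}

\subsection{Smooth domains}
Let $\Omega$ be a bounded $C^\infty$ domain, and let $\nabla_T$ be the tangential gradient on $\pO$, applied componentwise. Our goal is the following result.

\begin{prop}\label{blsmooth}
For every $\sigma>0$, each normalized $v\in E$ has a boundary layer of accuracy $\e^{2-\sigma}$. If $d\ge3$ and $\Omega$ is uniformly convex, it has one of accuracy $\e^2$.
\end{prop}

\subsubsection{The depth of the layer}
Part (1) of the next lemma is in the spirit of the higher order Glaeser inequalities of \cite{GG}.

\begin{lem}\label{geom}
Let $\sigma\in(0,1)$.
\begin{enumerate}
\item Uniformly for $g$ in a bounded subset of $C^\infty(\pO)$, with scalar or vector values, and for $0<\e\le\frac12$,
\[
\int_\pO\frac{|\nabla_Tg|}{|g|+\e}\,dS\le C\e^{-\sigma}.
\]
\item For small $\e$ there is a Lipschitz function $h$ on $\pO$, tending uniformly to $0$ with $\e$, such that $h\ge c\sqrt\e$, $|\nabla_Th|\le1$ and $|\nabla_Tn|\le\e h^{-2}$. Moreover $r=\e/h$ satisfies
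\begin{equation}\label{cost}
\sup_{e\in\Sd}\int_\pO\frac{r^2}{|\Pi_{n(x)}e|+r}\,dS\le C\e^{1-\sigma}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Fix an integer $J>1/\sigma$.

(1) Using components, charts and Fubini's theorem, we may assume that $g$ is a scalar function on a bounded interval. Cut this interval into $O(\e^{-1/J})$ pieces $I$ of length at most $\e^{1/J}$. On each $I$, the Taylor polynomial $Q$ of degree $J$ satisfies $|g-Q|+|g'-Q'|\le C\e$. Since $|Q|$ has at most $2J$ intervals of monotonicity,
\[
\int_I\frac{|g'|}{|g|+\e}\le C+C\int_I\frac{|Q'|}{|Q|+\e}\le C|\log\e|.
\]
Summing over the pieces proves (1).

(2) Put $a_i=|\nabla_T^in|$ for $1\le i<J$, let $a_J=1+\max|\nabla_T^Jn|$, and define
\[
h=\min_{1\le i\le J}(\e/a_i)^{1/(i+1)}.
\]
Then $c\sqrt\e\le h\le\e^{1/(J+1)}$, and $a_i\le\e h^{-i-1}$ for all $i$, with equality when $i$ attains the minimum. At almost every point, $\nabla_Th$ is the gradient of a term that attains the minimum. It vanishes if the index of that term is $J$. If the index is $i<J$, then $|\nabla_Th|\le h\,a_{i+1}/a_i\le1$.

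We have $|\Pi_ne|\ge c\min_\pm|n\mp e|$. So it suffices to prove \eqref{cost} with $a_0=|n-e|$ in place of $|\Pi_ne|$. The integrand is then $\e X$, where
\[
X=\frac1h\,\frac r{a_0+r}.
\]
Where the minimum is attained by $J$, we have $X\le1/h\le C\e^{-\sigma}$. Where it is attained by $i<J$, we have $a_i=rh^{-i}$. As $r\ge\e$,
\[
X^i\le\frac{rh^{-i}}{a_0+r}\le\frac{a_i+\e}{a_0+\e}=\prod_{i'=0}^{i-1}\frac{a_{i'+1}+\e}{a_{i'}+\e}.
\]
Thus $X$ is at most the largest factor of this product. Everywhere on $\pO$, therefore,
\[
X\le C\e^{-\sigma}+\sum_{i=0}^{J-2}\frac{a_{i+1}}{a_i+\e}.
\]
We conclude by applying (1) to $g=n-e$ and to $g=\nabla_T^in$.
\end{proof}

\subsubsection{Construction}
Fix $\sigma\in(0,\frac14)$, take $l\ge3d/\sigma$ in \eqref{kappa}, and let $h$, $r$ be given by Lemma \ref{geom}. Note that $\e\le r\le C\sqrt\e$. Choose $\delta_0$ so that $\delta$ is smooth on $\{\delta\le3\delta_0\}$. Functions on $\pO$ are extended to this set as constants along the normals; in particular $\nabla\delta=n$. Let $\zeta$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

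We mollify in the direction at scale $\e$. For a function $X_n$ of $n\in\Sd$, set
\[
\widehat X_n=\int_{\Sd}\rho(n,n')X_{n'}\,dn',\qquad\rho(n,n')=C_\e\,\zeta\bigl(2|n-n'|/\e\bigr),
\]
where $C_\e$ makes the integral of $\rho(n,\cdot)$ equal to $1$. With $\zeta_1=\zeta(\delta/h)$, define
\[
\Theta_1=\e\zeta_1(\widehat V_n-\widehat c_n)\nabla v,\qquad\Theta_2=\e\,\zeta(\delta/\delta_0)\,\widehat c_n\nabla v,\qquad P=\zeta_1\widehat\cP_n\nabla v.
\]
All profiles are evaluated at $n=n(x)$, $\theta=x/\e$ and $t=\delta(x)/\e$. By \eqref{known}, $|\Theta_1|+|\Theta_2|\le C\e$. On $\pO$ we have $\Theta_1+\Theta_2=-\e\chi^\e\nabla v$.

Below, $\fint$ is the average over $\{n'\in\Sd:|n'-n(x)|<\e\}$, and $\kappa=\kappa(n')$. Put
\begin{gather*}
L=\fint\kappa^{-2\sigma}\ge1,\qquad\ell=\fint\min(\kappa^{-1},r^{-1}),\\
w(t)=\fint\kappa^{-\sigma}(1+\kappa t)^{-1},\qquad W(t)=w(t)+\e^{-1}\fint g_{n,n'}(t).
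\end{gather*}
Lemma \ref{stab} and the inequalities of Minkowski and Cauchy--Schwarz give
\begin{equation}\label{weights}
w\le L,\qquad\int_0^\infty\frac{w}{1+t}\,dt\le CL,\qquad\int_0^{2/r}W^2\,dt\le CL\ell .
\end{equation}

\subsubsection{Pointwise bounds}
By Lemma \ref{decay},
\[
|\widehat V_n-\widehat c_n|+(1+t)|\widehat\cP_n|\le Cw.
\]
The same lemma and $D_n=D_{n'}+(n-n')\partial_t$ give
\begin{align*}
|D_n\widehat V_n-\widehat\cP_n|&=\Bigl|\int\rho\,(n-n')\,\partial_tV_{n'}\,dn'\Bigr|\le C\e w,\\
|D_n\cdot A\widehat\cP_n|&=\Bigl|\int\rho\,(n-n')\cdot A\partial_t\cP_{n'}\,dn'\Bigr|\le\frac{C\e w}{1+t}.
\end{align*}
Since $\int\nabla_n\rho\,dn'=0$, we have $\nabla_n\widehat X_n=\int\nabla_n\rho\,(X_{n'}-X_n)\,dn'$. With \eqref{lipF}, this gives
\[
|\nabla_n\widehat c_n|\le CL,\qquad|\nabla_n\widehat\cP_n|+t^{-1}|\nabla_n\widehat V_n|\le CW.
\]
By Lemma \ref{geom}, $\e|\nabla n|\le Cr^2$. Also $\nabla\zeta_1$ is supported in $\{1/r\le t\le2/r\}$, so $\e|\nabla\zeta_1|\le Cr^2t$. Let $\mathbf 1$ be the indicator function of $\{t\le2/r\}$. The chain rule now yields
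\begin{gather*}
|\Theta_1|\le C\e w\mathbf 1,\qquad|P|\le\frac{Cw}{1+t}\mathbf 1,\\
Z\le C\e L+Cr^2tW\mathbf 1,\qquad Z'\le C\Bigl(\frac{r^2}\e W+\frac w{1+t}\Bigr)\mathbf 1 .
\end{gather*}
All these functions vanish where $\delta\ge2\delta_0$.

\subsubsection{Proof of Proposition \ref{blsmooth}}
In normal coordinates, $dx\le C\e\,dt\,dS$. We use \eqref{weights}, together with $w\le W$, $r\ge\e$, and $rt\le2$ on the support of $\mathbf 1$. We find
\begin{align*}
\int_\Omega Z^2+\delta^2Z'^2&\le C\e^2\int_\pO L^2\,dS+C\e\int_\pO\int_0^{2/r}r^2W^2\,dt\,dS,\\
\int_\Omega|P|Z+|\Theta_1|Z'+\e|P|&\le C\e\int_\pO\int_0^{2/r}\Bigl(\frac{\e Lw}{1+t}+r^2W^2\Bigr)dt\,dS .
\end{align*}
Hence the left-hand side of \eqref{H1} is at most $C\cR_0$, where
\[
\cR_0=\int_\pO\bigl(\e^2L^2+\e r^2L\ell\bigr)\,dS .
\]
By Lemma \ref{stab} and \eqref{lipF}, $|\widehat c_n-c_n|+|\widehat\cP_n-\cP_n|\le C\e L$. So \eqref{H2} holds with an error $O(\cR_0)$. It remains to estimate $\cR_0$.

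\emph{Uniformly convex domains, $d\ge3$.} We have $r^2\le C\e$, and $L^2+L\ell\le2\fint\kappa^{-1-2\sigma}$ by H\"older's inequality. The Gauss map is a diffeomorphism onto $\Sd$. Since $1+2\sigma<d-1$, Fubini's theorem and \eqref{meas} give
\[
\cR_0\le C\e^2\int_{\Sd}\kappa^{-1-2\sigma}\le C\e^2.
\]

\emph{General domains.} By \eqref{meas}, $L\le C\e^{-2\sigma}$. Let $R=\e^{-3/l}$. Call $n'$ exceptional if $|\xi|^l|\Pi_{n'}\xi|<1$ for some $\xi\in\Z^d$ with $|\xi|>R$. The exceptional set has measure at most
\[
C\sum_{|\xi|>R}|\xi|^{-(l+1)(d-1)}\le CR^{1-l(d-1)}\le C\e^d.
\]
It therefore contributes at most $C\e/r\le C$ to $\ell$. For the other directions, with $e_\xi=\xi/|\xi|$,
\[
\kappa(n')^{-1}\le1+\max_{0<|\xi|\le R}|\Pi_{n'}e_\xi|^{-1}.
\]
Since $|n'-n|<\e\le r$, we deduce that
\[
\ell\le C+C\sum_{0<|\xi|\le R}\frac1{|\Pi_ne_\xi|+r}.
\]
The sum has at most $CR^d\le C\e^{-\sigma}$ terms. By \eqref{cost}, $\int_\pO r^2\ell\,dS\le C\e^{1-2\sigma}$. Thus $\cR_0\le C\e^{2-4\sigma}$, and $\sigma$ is arbitrarily small. \qed

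\subsection{Convex polygons}

\begin{prop}\label{blpoly}
In a convex polygon, each normalized $v\in E$ has a boundary layer of accuracy $\e^2|\log\e|$. If all the normals are Diophantine, it has one of accuracy $\e^2$.
\end{prop}

\begin{proof}
Let $n^i$ be the inward normal to the $i$-th side, and $\delta_i$ the distance to the line containing that side. The function $\phi_i=\delta_i^{-1}/\sum_{i'}\delta_{i'}^{-1}$ equals $1$ on the $i$-th side and $0$ on the others. It satisfies $|\nabla\phi_i|\le C/\varrho$. Set
\[
\Theta_1=\e\sum_i\phi_i(V_{n^i}-c_{n^i})\nabla v,\qquad\Theta_2=\e\sum_i\phi_ic_{n^i}\nabla v,\qquad P=\sum_i\phi_i\cP_{n^i}\nabla v,
\]
where the $i$-th profile is evaluated at $(x/\e,\delta_i/\e)$. The boundary condition holds, and so does \eqref{H2}, with no error.

Let $w=\sum_i(1+\delta_i/\e)^{-s}$, with $s=1$ in general and $s=2$ in the Diophantine case. By \eqref{half}, \eqref{corner}, \eqref{known} and Lemma \ref{decay},
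\[
|\Theta_1|+|\Theta_2|\le C\e\varrho^\omega,\qquad|P|\le Cw\varrho^\omega,\qquad Z\le C\e\varrho^{\omega-1},\qquad Z'\le Cw\varrho^{\omega-1}.
\]
As $\delta w\le C\e$, the integrand in \eqref{H1} is at most $C\e^2\varrho^{2\omega-2}+C\e w\varrho^{2\omega-1}$. The function $\varrho^{2\omega-2}$ is integrable on $\Omega$, and the integrals of $\varrho^{2\omega-1}$ over the segments $\{\delta_i=\text{const}\}$ are uniformly bounded. Hence $\int_\Omega w\varrho^{2\omega-1}$ is $O(\e|\log\e|)$ if $s=1$, and $O(\e)$ if $s=2$.
\end{proof}

\section{Asymptotic expansion of the eigenvalues}\label{secasy}

\subsection{From the energy to the eigenvalues}
The following is a variant of Osborn's estimate \cite{Os} that keeps track of each eigenvalue.

\begin{prop}\label{spec}
Assume that every normalized $v\in E$ has a boundary layer of accuracy $\cR=\cR(\e)\to0$, with uniform constants. Then $\lambda^{\e,k+j}=\lambda^0+\e\mu_j^\e+O(\cR)$.
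\end{prop}

\begin{proof}
Let $S=T^\e-1/\lambda^0$, and let $Q$ be the spectral projection of $T^\e$ associated with $1/\lambda^{\e,k},\dots,1/\lambda^{\e,k+m-1}$. Since $T^\e\to T^0$ in norm, $\|Su\|\ge c\|u\|$ on the range of $1-Q$. For normalized $v\in E$ we have $Sv=(T^\e-T^0)v$. Proposition \ref{energy} gives $\|(1-Q)v\|\le C\|Sv\|\le C\cR^{1/2}$. Therefore $\|Qv\|^2=1+O(\cR)$, and
\[
(SQv,Qv)=(Sv,v)-\bigl(Sv,(1-Q)v\bigr)=-\frac\e{(\lambda^0)^2}\M^\e(v)+O(\cR).
\]
In particular $Q$ maps $E$ bijectively onto the range of $Q$. By the min-max principle on this range,
\[
\frac1{\lambda^{\e,k+j}}-\frac1{\lambda^0}=-\frac{\e\mu_j^\e}{(\lambda^0)^2}+O(\cR).
\]
The $\mu_j^\e$ are bounded and $\cR\ge\e^2$, so we conclude by taking inverses.
\end{proof}

Propositions \ref{blsmooth} and \ref{spec} prove Theorem \ref{thA}.

\subsection{The oscillating part of the correction}
We have $|\mu_j^\e-\mu_j|\le\sup|\M^\e(v)-\M(v)|$, the supremum being taken over normalized $v\in E$, and
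\begin{equation}\label{series}
\M^\e(v)-\M(v)=\sum_{\xi\ne0}\int_\pO F_\xi(n(x))[\nabla v]\,e^{2\pi i\xi\cdot x/\e}\,dS .
\end{equation}
Stationary phase does not apply directly, because the amplitudes are not known to be smooth. However, only their values at the critical points of the phase matter.

\begin{lem}\label{osc}
Let $\Omega$ be smooth, $\psi\in C^1(\pO)$, $e\in\Sd$ and $s\ge2$. Let $b$ be a function on $\Sd$ with $b(\pm e)=0$, and put $I=\int_\pO b(n(x))\psi(x)e^{is\,e\cdot x}\,dS$. The following bounds are uniform in $e$.
\begin{enumerate}
\item For every $\sigma\in(0,1)$, $|I|\le Cs^{2\sigma-1}\|b\|_{C^{0,1-\sigma}}$.
\item If $d\ge3$, $\Omega$ is uniformly convex and $q>d-1$, then $|I|\le Cs^{-1}\|b\|_{W^{1,q}}$.
\end{enumerate}
\end{lem}

\begin{proof}
Normalize the norm of $b$ to $1$, and let $G=\nabla_T(e\cdot x)=\Pi_ne$.

(1) Mollifying $b$ at scale $1/s$ changes $I$ by $O(s^{\sigma-1})$. We may thus assume that $|\nabla b|\le Cs^\sigma$ and $|b(n)|\le Cs^\sigma(|G|+s^{-1})$. With $X=G/(|G|^2+s^{-2})$,
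\[
e^{is\,e\cdot x}=\frac{s^{-2}}{|G|^2+s^{-2}}\,e^{is\,e\cdot x}+\frac1{is}\,X\cdot\nabla_Te^{is\,e\cdot x}.
\]
The first term contributes $O(s^{\sigma-1})$. In the second we integrate by parts and use
\[
|\operatorname{div}_T(b(n)\psi X)|\le Cs^\sigma\Bigl(1+\frac{|\nabla_Tn|}{|G|+s^{-1}}\Bigr).
\]
Lemma \ref{geom}(1), with $g=n\mp e$ and $1/s$ in place of $\e$, concludes.

(2) Now $|G|$ is comparable to the distance to the two points where $n=\pm e$. By Morrey's inequality, $|b(n)|\le C|G|^\tau$ with $\tau=1-(d-1)/q>0$. Take $X=G/|G|^2$. Then
\[
|\operatorname{div}_T(b(n)\psi X)|\le C\bigl(|\nabla b(n)|\,|G|^{-1}+|G|^{\tau-2}\bigr).
\]
The right-hand side has a bounded integral, because $\dim\pO\ge2$ and $q>2$. The flux of $b(n)\psi X$ through small spheres around the two points tends to $0$. One integration by parts gives the result.
\end{proof}

For $\xi\ne0$ and $e_\xi=\xi/|\xi|$, define the affine function of $n$
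\[
F_\xi^\flat(n)=\frac{1+n\cdot e_\xi}2F_\xi(e_\xi)+\frac{1-n\cdot e_\xi}2F_\xi(-e_\xi).
\]
Apply Lemma \ref{osc} to the coefficients of $F_\xi-F_\xi^\flat$, with $s=2\pi|\xi|/\e$, and sum over $\xi$ using \eqref{sobF}. In every smooth domain and for every $\sigma>0$, we obtain
\begin{equation}\label{flatseries}
\M^\e(v)-\M(v)=\sum_{\xi\ne0}\int_\pO F_\xi^\flat(n(x))[\nabla v]\,e^{2\pi i\xi\cdot x/\e}\,dS+O(\e^{1-\sigma}).
\end{equation}
The error is $O(\e)$ if $d\ge3$ and $\Omega$ is uniformly convex. The amplitudes in \eqref{flatseries} are linear combinations of finitely many fixed smooth functions on $\pO$, with coefficients that decay faster than any power of $|\xi|$.

\begin{proof}[Proof of Theorem \ref{thB}]
Under \eqref{fourier}, the sum in \eqref{flatseries} is $O(\e^\gamma)$. Taking $\sigma\le1-\gamma$ there and in Theorem \ref{thA} proves (2). The choice $\gamma=\frac12$ gives (1) for $d=2$.

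If $d\ge3$ and $\Omega$ is uniformly convex, then \eqref{fourier} holds with $\gamma=1$. So $\M^\e-\M=O(\e)$. Propositions \ref{blsmooth} and \ref{spec}, with $\cR=\e^2$, complete the proof of (1).

In case (3), for each $\xi\ne0$ the function $\xi\cdot x$ has a nonzero tangential gradient almost everywhere on $\pO$. The image of $dS$ under this function is then absolutely continuous. By the Riemann--Lebesgue lemma, each term of \eqref{series} tends to $0$. The series converges uniformly in $\e$ by \eqref{sobF}, so $\M^\e\to\M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
The first assertion follows from Propositions \ref{blpoly} and \ref{spec}. By \eqref{corner}, $\nabla v\otimes\nabla v$ belongs to $W^{1,1}$ on each side. If $\Pi_{n^i}\xi\neq0$, an integration by parts bounds the contribution of the $i$-th side to the term $\xi$ of \eqref{series} by $C\e|F_\xi(n^i)|/|\Pi_{n^i}\xi|$.

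If the normals are irrational, each term tends to $0$, and $\M^\e\to\M$. If they are Diophantine, these bounds are summable by \eqref{sobF}. Then $\M^\e-\M=O(\e)$, and Proposition \ref{spec} applies with $\cR=\e^2$.
\end{proof}

\begin{rem}
Since $\nabla v=n\otimes\partial_nv$ on $\pO$ and the mean flux of $V_n$ vanishes, \eqref{tail} and \eqref{defF} give $\langle F\rangle[\nabla v]=-A^0_{nn}\partial_nv\cdot c_n\nabla v$. Let $\vartheta^*$ solve $\nabla\cdot A^0\nabla\vartheta^*=0$ in $\Omega$ with boundary data $c_n\nabla v$. By Green's formula,
\[
\M(v)=\mathcal B(v)-\lambda^0\int_\Omega\vartheta^*\cdot v .
\]
If $N=1$, then $\mathsf C^{\alpha\beta\gamma}=-\mathsf C^{\gamma\beta\alpha}$ and $\mathcal B=0$. For uniformly convex $\Omega$, the mean of the $\mu_j$ is necessarily the constant of Theorem \ref{thZ}. Our sign and the presence of a volume term agree with \cite{Z2}; the formula in \cite{Pr} is written with the opposite sign and without that term.
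\end{rem}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{thD}]
In both examples $A^0$ is the identity, and $v$ denotes the normalized first Dirichlet eigenfunction of the Laplacian.

(1) Let $\phi(s)=\frac1{4\pi}\sin2\pi s$, so that $A^{11}=1/(1+\phi'(y_1))$. Then $\chi^1=\phi(y_1)$, $\chi^2=0$, and $B$ is the identity. By uniqueness, $V_n$ depends only on $(\theta_1,t)$. So $F_\xi=0$ unless $\xi\in\Z e_1$.

For $n=\pm e_1$ we have $V_n^1=-\phi(\theta_1\mp t)$ and $\cP_n=0$. Hence $F(\pm e_1,\theta)[\eta]=\pm\phi(\theta_1)\eta_1^2$. In any smooth planar domain, Theorem \ref{thA} and \eqref{flatseries} then give
\begin{equation}\label{lam}
\lambda^{\e,0}=\lambda^0+\e\mu_0+\frac\e{4\pi}\int_\pO n_1\sin\Bigl(\frac{2\pi x_1}\e\Bigr)|\partial_1v|^2\,dS+O(\e^{2-\sigma}).
\end{equation}
For $\Omega=\{x_1^2+x_2^p<1\}$, the only critical points of the phase are $(\pm1,0)$. They contribute equally, by the symmetry $x_1\mapsto-x_1$. Near $(-1,0)$ we have $x_1=-1+\frac12x_2^p+O(x_2^{2p})$, and $n_1=1$ at that point. Since $\int_\R e^{is^p}ds=2\Gamma(1+\frac1p)e^{i\pi/(2p)}$, stationary phase gives the stated expansion with
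\[
C_p=\pi^{-1-\frac1p}\,\Gamma\bigl(1+\tfrac1p\bigr)\,|\nabla v(1,0)|^2.
\]
This constant is positive by Hopf's lemma.

(2) Let $A_\pm=I\pm\frac12\cos(2\pi y_1)\,e_2\otimes e_2$. For both signs $\chi=0$, hence $\M=0$ and $\mu_0=0$. For $s>0$ consider the test function
\[
u=\bigl(1\mp s\e^2\cos(2\pi x_1/\e)\bigr)v\in H_0^1(\Omega).
\]
Using the equation for $v$, we find
\[
\int_\Omega A_\pm^\e\nabla u\cdot\nabla u-\lambda^0u^2=\pm\frac12\int_\Omega\cos\Bigl(\frac{2\pi x_1}\e\Bigr)|\partial_2v|^2+\e^2\Bigl(2\pi^2s^2-\frac s2\|\partial_2v\|_{L^2}^2\Bigr)+o(\e^2).
\]
Fix $s$ so small that the coefficient of $\e^2$ is negative. For at least one of the two signs, the first term on the right is nonpositive along a sequence $\e\to0$. Along that sequence, the Rayleigh principle gives $\lambda^{\e,0}\le\lambda^0-c\e^2$.
\end{proof}

\begin{rem}\label{flat}
Let $\Omega\subset\R^2$ be smooth and convex, and suppose that its boundary contains a segment of a line $\{x_1=s\}$ with $s\ne0$. Let $s_1<s_2$ be the extreme values of $x_1$ on $\overline\Omega$. The integral in \eqref{lam} equals
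\[
b_1\sin(2\pi s_1/\e)-b_2\sin(2\pi s_2/\e)+o(1),
\]
where $b_1,b_2\ge0$, and the coefficient corresponding to $s$ is positive. This has no limit as $\e\to0$. So $(\lambda^{\e,0}-\lambda^0)/\e$ does not converge, as in the rational polygons of \cite{SV,MV}.
\end{rem}

\end{document}
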